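\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.1cm]{geometry}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DASASM}{\mathrm{DASASM}}
\newcommand{\TSASM}{\mathrm{TSASM}}
\DeclareMathOperator*{\Pf}{Pf}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\qb}{\bar q}
\newcommand{\tb}{\bar\tau}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sK}{\mathsf K}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\title[DASASMs of arbitrary order]{Diagonally and antidiagonally symmetric\\ alternating sign matrices of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
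We compute the partition function of the six-vertex model for diagonally and antidiagonally symmetric alternating sign matrices (DASASMs), for every order and with an independent general solution of the reflection equation on each diagonal. It is an explicit product times a Pfaffian built from $2\times2$ blocks. This extends a theorem of Behrend, Fischer and Konvalinka, which concerns odd order and one choice of boundary weights. We deduce a Pfaffian formula for the generating function of DASASMs with arbitrary homogeneous weights, and in particular for the number of DASASMs of even order. We also obtain Pfaffian formulae for totally symmetric alternating sign matrices. Together with earlier results, this gives a product or Pfaffian formula for every symmetry class of alternating sign matrices in every order.
\end{abstract}
\maketitle

\section{Preliminaries}
\subsection{Introduction}
A square matrix is an alternating sign matrix (ASM) if the partial sums of each row and column lie in $\{0,1\}$ and the complete sums equal~$1$. The problem of counting the ASMs fixed by a group of symmetries of the square goes back to Stanley and Robbins~\cite{Rob}. Behrend, Fischer and Konvalinka~\cite{BFK17} solved it for diagonally and antidiagonally symmetric ASMs (DASASMs) of odd order. Their main theorem~\cite[Thm.~1]{BFK17} evaluates the partition function of a six-vertex model on a triangle, for one choice of boundary weights, and it leads to $|\DASASM(2n+1)|=\prod_{i=0}^n\frac{(3i)!}{(n+i)!}$.

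In this paper, the restrictions on the order and on the boundary weights are both removed. Theorem~\ref{ZTh} gives the partition function for all orders, with four free parameters on each of the two boundaries. Theorem~\ref{DTh} gives the resulting generating function in eleven independent weights, and Corollary~\ref{DCor} gives the number of DASASMs of even order. The method also applies to totally symmetric ASMs (TSASMs), which are the vertically symmetric DASASMs. The results for these are Theorems~\ref{YTh} and~\ref{TTh} and Corollary~\ref{TCor}.

The proofs have three steps. Each partition function is shown to be determined by degree bounds and recursions. A Pfaffian with the same properties is then exhibited. Finally, the spectral parameters are made to coincide. The new ingredient lies in the second step: the Pfaffian has \emph{two} rows for each spectral parameter, and the boundary weights appear in the residues of its entries.

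\subsection{Earlier results and methods}
The previous state of the enumeration of symmetry classes is as follows. (See~\cite[Sec.~2]{BFK23} for a recent account.)
\begin{itemize}
\item Product formulae are known for all nonempty cases other than the three below. They were proved by Zeilberger~\cite{Zei}, Kuperberg~\cite{Kup}, Okada~\cite{Oka}, Razumov and Stroganov~\cite{RSa,RSb}, and in~\cite{BFK17}.
\item For diagonally symmetric ASMs, a Pfaffian formula was obtained by Behrend, Fischer and Koutschan~\cite{BFK23}. The underlying partition function, which has one reflecting boundary, was also found by Garbali, de Gier, Mead and Wheeler~\cite{GGMW}.
\item For TSASMs, a multiple contour integral was obtained by Li\'enardy and Walmsley Hagendorf~\cite[Cor.~4.3]{LW}. No determinant or Pfaffian formula seems to have been known.
\item For DASASMs of even order, no formula seems to have been known.
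\end{itemize}
In the last three cases, the data~\cite{BH} contain large prime factors, so product formulae are not expected.

Some subclasses have also been treated. Kuperberg~\cite{Kup} found products of two Pfaffians for the models of even-order DASASMs and of TSASMs in which the diagonal entries are forced to vanish. Ayyer, Behrend and Fischer~\cite{ABF} studied the odd-order model with general boundary weights, and evaluated its partition function for special weights which select certain extreme DASASMs.

The interpolation method used here is that of Korepin~\cite{Kor} and Izergin~\cite{Ize}, as developed for symmetry classes in~\cite{Kup}, from which the U-turn weights are also taken. The symmetry and reduction arguments of Sections~\ref{Prop} and~\ref{Spec} are adapted from~\cite{Kup} and~\cite[Props.~10--15]{BFK17}; see also~\cite{ABF}. That they extend to even order was pointed out in~\cite[Sec.~4.4]{BFK17}. The passage to Taylor coefficients follows the approach of~\cite{BFK23}.

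\subsection{Six-vertex model configurations}\label{Conf}
Let $N\ge1$ and $n=\lfloor N/2\rfloor$. Let $\mathcal T_N$ be the grid graph with vertices $(i,j)$, in matrix coordinates, for $1\le i\le n$ and $i\le j\le N+1-i$. A \emph{top edge} is attached above each vertex of the first row and, for $N$ odd, a \emph{bottom edge} is attached below $(n,n+1)$. (The graph $\mathcal T_1$ is a single edge, which is both top and bottom.) The vertices $(i,i)$ and $(i,N+1-i)$ are the \emph{left} and \emph{right boundary vertices}, and the others are \emph{bulk vertices}.

A \emph{configuration} assigns a state $0$ or $1$ to each edge, so that the top edges have state $0$ and, at each bulk vertex,
\[(\text{right state})-(\text{left state})=(\text{lower state})-(\text{upper state}).\]
This difference is the \emph{entry} at the vertex. In terms of the arrows of~\cite{BFK17}, state $0$ means upward or rightward.

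A left boundary vertex has \emph{type} $hk$ if its upper and right states are $h$ and $k$. A right boundary vertex has type $hk$ if its upper and left states are $h$ and $1-k$. In both cases its entry is $k-h$. If $N$ is odd and the bottom edge has state $\ep$, then the central entry is $1-2\ep$.

Extending the entries by the two diagonal symmetries gives a bijection from configurations to $\DASASM(N)$. Indeed, row $i$ of the matrix is read in $\mathcal T_N$ by going down column $i$, along row $i$ and up column $N+1-i$. Its partial sums are the states met on the way, complemented on the upward part.

Let $\mathcal H_n$ be the part of $\mathcal T_N$ with $j\le n$, including the $n$ horizontal edges which leave it on the right. The states $k_1,\ldots,k_n$ of these edges, from top to bottom, are its \emph{exit states}. Since the central column of a TSASM is $1,-1,1,\ldots$, the set $\TSASM(2m+1)$ corresponds to the configurations on $\mathcal H_m$ with exit states $0,1,0,1,\ldots$. The first row of such a configuration has only zero entries and can be deleted. Hence, $\TSASM(4n+1)$ and $\TSASM(4n+3)$ correspond to the configurations on $\mathcal H_{2n}$ with exit states
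\begin{equation}\label{exit}(0,1,\ldots,0,1)\qquad\text{and}\qquad(1,0,\ldots,1,0),\end{equation}
respectively. There are no TSASMs of even order.

\subsection{Generating functions and partition functions}
Give a bulk vertex weight $\sfc$ if its entry is nonzero. If its entry is zero, give it weight $\sa$ or $\sfb$ according as its left and upper states are equal or different. Give left and right boundary vertices of type $hk$ weights $\ell_{hk}$ and $r_{hk}$. The weight of a configuration is the product of its vertex weights.

Let $D_{2n}$ be the total weight of the configurations on $\mathcal T_{2n}$, and let $D^\ep_{2n+1}$ be that of the configurations on $\mathcal T_{2n+1}$ with bottom state $\ep$. These polynomials record, among other things, the number of nonzero entries off the diagonals and the numbers of $1$'s and $-1$'s on each diagonal. Let $T_{4n+1}$ and $T_{4n+3}$ be the total weights, at $\sa=\sfb=1$, of the configurations on $\mathcal H_{2n}$ with the respective exit states~\eqref{exit}.

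Spectral parameters will now be introduced. Let $q$ be generic, and write
\begin{gather*}\bar x=x^{-1},\qquad\sigma(x)=x-\bar x,\qquad\tau=q^2,\\
a(u)=\sigma(\tau u),\qquad b(u)=\sigma(\tau\ub),\qquad c=\sigma(\tau^2),\qquad d(u)=a(u)\,b(u).\end{gather*}
For arbitrary $\alpha,\beta,\gamma,\delta$, define
\begin{equation}\label{L}\begin{aligned}L_{00}(u)&=\gamma\,a(u^2),&L_{01}(u)&=\alpha qu+\beta\qb\ub,\\
L_{10}(u)&=\beta qu+\alpha\qb\ub,\qquad&L_{11}(u)&=\delta\,a(u^2).\end{aligned}\end{equation}
Define $R_{hk}(u)$ in the same way, using independent parameters $\alpha',\beta',\gamma',\delta'$.

At the bulk vertex $(i,j)$, replace $\sa,\sfb,\sfc$ by $a(u),b(u),c$, where $u=u_iu_{\min(j,N+1-j)}$ and $u_{n+1}=w$. In row $i$, replace $\ell_{hk}$ by $L_{hk}(u_i)$ and $r_{hk}$ by $R_{hk}(\ub_i)$. Then $D_{2n}$ and $D^\ep_{2n+1}$ become the \emph{DASASM partition functions}
\[Z(u_1,\ldots,u_n)\qquad\text{and}\qquad Z^\ep(u_1,\ldots,u_n;w).\]
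Up to normalization, the function evaluated in~\cite[Thm.~1]{BFK17} is $Z^0+Z^1$ at
\begin{equation}\label{BFKpar}\alpha=\beta=\alpha'=\beta'=\sigma(q),\qquad\gamma=\delta=\gamma'=\delta'=1.\end{equation}

Let $\Psi(u_1,\ldots,u_n)$ be the column vector whose component $\Psi_{k_1\ldots k_n}$ is the partition function of $\mathcal H_n$ with exit states $k_1,\ldots,k_n$. For a further parameter $\zeta$, let $\omega(u)$ be the row vector of U-turn weights
\[\omega_{10}(u)=\sigma(\zeta\tau u),\qquad\omega_{01}(u)=\sigma(\zeta\tb\ub),\qquad\omega_{00}(u)=\omega_{11}(u)=0.\]
The \emph{TSASM partition function} is
\begin{equation}\label{Y}Y(u_1,\ldots,u_n)=\frac{\bigl(\omega(u_1)\otimes\cdots\otimes\omega(u_n)\bigr)\,\Psi(u_1,\ub_1,\ldots,u_n,\ub_n)}{\prod_{i=1}^n\sigma(\tau^2u_i^2)}.\end{equation}

\subsection{Block Pfaffians}
A \emph{kernel} $K$ consists of four functions $K_{hk}(u,v)$, for $h,k\in\{0,1\}$, with $K_{hk}(u,v)=-K_{kh}(v,u)$. It is specified by $K_{00}$, $K_{01}$ and $K_{11}$. Define
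\[P_K(u_1,\ldots,u_n)=\Pf_{1\le i,j\le n}\begin{pmatrix}K_{00}(u_i,u_j)&K_{01}(u_i,u_j)\\K_{10}(u_i,u_j)&K_{11}(u_i,u_j)\end{pmatrix}.\]
This is the Pfaffian of a $2n\times2n$ matrix, with rows and columns labelled in the order
\[(u_1,0),\ (u_1,1),\ \ldots,\ (u_n,0),\ (u_n,1).\]
The empty Pfaffian is $1$. Define $P^\ep_K(u_1,\ldots,u_n;w)$ by appending two more labels, $(w,\ep)$ and then $*$. The entry in row $(u,h)$ and column $(v,k)$ is always $K_{hk}(u,v)$, and the entry in row $(u,h)$ and column $*$ is $\one_{h=0}$, where $\one$ denotes an indicator.

For a kernel of power series in $s$ and $t$, let $P_n[K]$ be the Pfaffian with labels
\[(0,0),\ (0,1),\ \ldots,\ (n-1,0),\ (n-1,1),\]
whose entry in row $(i,h)$ and column $(j,k)$ is the coefficient $[s^it^j]K_{hk}(s,t)$. Define $P_n^\ep[K]$ by appending $(n,\ep)$ and $*$, with entry $\one_{i=h=0}$ in row $(i,h)$ and column $*$.

\section{Main results}
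The four theorems of this section will be proved in Section~\ref{Proofs}. The corollaries are derived here.

\subsection{Results for DASASMs}
Define kernels $K^\ev$ and $K^\od$ which share the components
\[K_{00}(u,v)=-\sigma(u\vb)\biggl(\frac{\gamma'\delta}{a(uv)}+\frac{\gamma\delta'}{b(uv)}\biggr),\qquad
K_{11}(u,v)=\frac{\gamma\gamma'c\,\sigma(u\vb)}{a(uv)\,b(uv)},\]
and which have
\[K^\ev_{01}(u,v)=\frac{\gamma R_{01}(\ub)}{b(uv)}+\frac{\gamma'L_{01}(u)}{a(uv)},\qquad
K^\od_{01}(u,v)=\frac{\gamma R_{10}(\ub)}{b(uv)}-\frac{\gamma'L_{10}(u)}{a(uv)}.\]
Also define
\begin{align*}F(u_1,\ldots,u_n)&=\prod_{i=1}^nd(u_i^2)\prod_{1\le i<j\le n}\biggl(\frac{d(u_iu_j)}{\sigma(u_i\ub_j)}\biggr)^2,\\
F(u_1,\ldots,u_n;w)&=F(u_1,\ldots,u_n)\prod_{i=1}^n\frac{d(u_iw)}{\sigma(u_i\bar w)}.\end{align*}

\begin{theorem}\label{ZTh}
For all $n\ge0$, $\ep\in\{0,1\}$ and all values of the eight boundary parameters,
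\begin{align}\label{Zeven}Z(u_1,\ldots,u_n)&=F(u_1,\ldots,u_n)\,P_{K^\ev}(u_1,\ldots,u_n),\\
\label{Zodd}Z^\ep(u_1,\ldots,u_n;w)&=F(u_1,\ldots,u_n;w)\,P^\ep_{K^\od}(u_1,\ldots,u_n;w).\end{align}
\end{theorem}

It will be seen in Section~\ref{Red} why~\eqref{Zodd} produces two determinants in the case~\eqref{BFKpar}.

For the homogeneous version, let $G=1-\sfb^2st$ and $H=(1-\sfc s)(1-\sfc t)-\sa^2st$. Define kernels $\sK^\ev$ and $\sK^\od$ by
\begin{gather*}\sK_{00}=(t-s)\biggl(\frac{\sfb\,r_{00}\ell_{11}}{G}+\frac{\sa\,\ell_{00}r_{11}}{H}\biggr),\qquad
\sK_{11}=\frac{\sfc\,\ell_{00}r_{00}\,(s-t)}{GH},\\
\sK^\ev_{01}=\ell_{00}\,\frac{r_{01}+(\sa r_{10}-\sfc r_{01})s}{H}+r_{00}\,\frac{\ell_{01}-\sfb\ell_{10}s}{G},\\
\sK^\od_{01}=\ell_{00}\,\frac{r_{10}+(\sa r_{01}-\sfc r_{10})s}{H}-r_{00}\,\frac{\ell_{10}-\sfb\ell_{01}s}{G}.\end{gather*}

\begin{theorem}\label{DTh}
As polynomials in the eleven weights $\sa$, $\sfb$, $\sfc$, $\ell_{hk}$ and $r_{hk}$,
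\[D_{2n}=P_n[\sK^\ev]\qquad\text{and}\qquad D^\ep_{2n+1}=(-1)^nP^\ep_n[\sK^\od].\]
\end{theorem}

\begin{corollary}\label{DCor}
Let $g_{00}=0$ and $g_{ij}=\frac{j-i}{i+j}\binom{i+j}{i}$ otherwise, and let
\[A_{ij}=g_{ij}+\one_{j=i+1}-\one_{i=j+1},\qquad B_{ij}=\binom{i+j}{i}+\one_{i=j}-\one_{i=j+1},\qquad
C_{ij}=\sum_{k=0}^{\min(i,j)}g_{i-k,j-k}.\]
Then
\[|\DASASM(2n)|=\Pf_{0\le i,j\le n-1}\begin{pmatrix}A_{ij}&B_{ij}\\-B_{ji}&-C_{ij}\end{pmatrix}.\]
\end{corollary}
\begin{proof}
Set all weights to $1$ in Theorem~\ref{DTh}. Then $G=1-st$, $H=1-s-t$ and $g_{ij}=[s^it^j](t-s)/H$.
\end{proof}

For $n=1,2,3,4$, this Pfaffian equals $2$, $8$, $52$, $568$, in agreement with~\cite{BH}.

\subsection{Results for TSASMs}
Let $\rho=\tau-\tb$ and $\kappa=\tau+\tb$, so that $c=\kappa\rho$ and $\rho^2=\kappa^2-4$. Define the polynomials
\begin{align*}E(s,t)&=(1-s-t)^2-\kappa^2st,\qquad\mu(s,t)=\bigl(2+\rho(\tau t-\tb s)\bigr)/\kappa,\\
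M(s,t)&=\zeta q\bigl(\alpha\mu(s,t)+\beta\bigr)-\bar\zeta\qb\bigl(\alpha+\beta\mu(t,s)\bigr),\\
Q(s,t)&=\zeta^2\tau+\bar\zeta^2\tb-\mu(s,t)-\mu(t,s),\end{align*}
and the kernel $J$ with
\[J_{00}=\frac{c^2\rho^2\gamma^3\delta\,(t-s)\,Q}{E},\qquad J_{01}=\frac{c\gamma M}{E},\qquad J_{11}=\frac{s-t}{E}.\]

\begin{theorem}\label{YTh}
With $s_i=\sigma(u_i)^2/\rho^2$,
\begin{equation}\label{YPf}Y(u_1,\ldots,u_n)=\prod_{i=1}^nE(s_i,s_i)\prod_{1\le i<j\le n}\biggl(\frac{\rho^2E(s_i,s_j)}{s_i-s_j}\biggr)^2\,P_J(s_1,\ldots,s_n).\end{equation}
\end{theorem}

\begin{theorem}\label{TTh}
Let $\mathsf E=(1-s-t)^2-\sfc^2st$ and
\[\mathsf M_0=\ell_{01}(1-s-t)+\sfc\,\ell_{10}\,s,\qquad\mathsf M_1=\ell_{01}(1-s-t+\sfc^2t)+\sfc\,\ell_{10}(1-t).\]
Then $T_{4n+2e+1}=\ell_{00}^n\,P_n[\mathsf J]$ for $e\in\{0,1\}$, where
\[\mathsf J_{00}=\frac{\sfc\,\ell_{00}\ell_{11}(t-s)(1+e\sfc^2-s-t)}{\mathsf E},\qquad\mathsf J_{01}=\frac{\mathsf M_e}{\mathsf E},\qquad\mathsf J_{11}=\frac{s-t}{\mathsf E}.\]
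\end{theorem}

\begin{corollary}\label{TCor}
For $e\in\{0,1\}$, the number of TSASMs of order $4n+2e+1$ is
\[\Pf_{0\le i,j\le n-1}\Biggl([s^it^j]\,\frac1{(1-s-t)^2-st}\begin{pmatrix}(t-s)(1+e-s-t)&1-t+e(1-s)\\s-1+e(t-1)&s-t\end{pmatrix}\Biggr).\]
\end{corollary}
\begin{proof}Set all weights to $1$ in Theorem~\ref{TTh}.\end{proof}

The entries can be written out using
\[[s^it^j]\,\frac1{(1-s-t)^2-st}=\sum_{k=0}^{\min(i,j)}\frac{(i+j+1)!}{(2k+1)!\,(i-k)!\,(j-k)!}.\]
For the orders $5,7,\ldots,15$, the Pfaffian equals $1$, $2$, $4$, $13$, $46$, $248$, again in agreement with~\cite{BH}.

\section{Proofs}\label{Proofs}
Sections~\ref{PfProp}--\ref{Spec} contain preparatory results, and the theorems are proved in Sections~\ref{ZPr}--\ref{HomPr}.

A Laurent polynomial will be said to have \emph{degree at most $m$} if its exponents lie between $-m$ and $m$. If it is also even or odd, then it is determined by its values at $m+1$ nonzero points with distinct squares.

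\subsection{Simple properties of block Pfaffians}\label{PfProp}
The following properties will be used.
\begin{enumerate}
\item[(P1)] $P_K$ and $P^\ep_K$ are symmetric in $u_1,\ldots,u_n$.
\item[(P2)] Multiplying each $K_{hk}(u,v)$ by $\lambda f_h(u)f_k(v)$ multiplies $P_K$ by $\lambda^n\prod_if_0(u_i)f_1(u_i)$. If $f_0=1$, it multiplies $P^\ep_K$ by the same factor times $f_\ep(w)$. In particular, $P_K$ is unchanged if $K_{00}$ is multiplied, and $K_{11}$ divided, by the same nonzero constant.
\item[(P3)] The terms of $P_K$ which contain $K_{01}(u_1,u_1)$ sum to $K_{01}(u_1,u_1)P_K(u_2,\ldots,u_n)$. Each term has at most two factors $K_{hk}(u_1,u_2)$, and the terms with two sum to
\[-\bigl(K_{00}(u_1,u_2)K_{11}(u_1,u_2)+K_{01}(u_1,u_2)K_{01}(u_2,u_1)\bigr)P_K(u_3,\ldots,u_n).\]
The terms of $P^\ep_K$ which contain a factor $K_{h\ep}(u_1,w)$ sum to
\[K_{1\ep}(u_1,w)\,P^0_K(u_2,\ldots,u_n;u_1)-K_{0\ep}(u_1,w)\,P^1_K(u_2,\ldots,u_n;u_1).\]
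\item[(P4)] Wherever $K$ is analytic at all the pairs of arguments involved, $P_K$ is divisible by $(u_i-u_j)^2$ for $i\ne j$, and $P^\ep_K$ is divisible by $w-u_i$.
\item[(P5)] If $K$ is analytic at $(0,0)$ and $\Delta=\prod_{1\le i<j\le n}(s_j-s_i)$, then as all $s_i\to0$,
\[\frac{P_K(s_1,\ldots,s_n)}{\Delta^2}\to P_n[K],\qquad
\frac{P^\ep_K(s_1,\ldots,s_n;s_{n+1})}{\Delta^2\prod_{i=1}^n(s_{n+1}-s_i)}\to P^\ep_n[K].\]
\end{enumerate}

Properties (P1)--(P3) follow from the expansion of a Pfaffian over perfect matchings.

For (P4), subtract row and column $(u_j,h)$ from row and column $(u_i,h)$, and divide the latter by $u_i-u_j$, for both values of $h$. The affected entries become divided differences of $K$ in one or both variables, so they remain analytic. Also, $P^\ep_K$ has two equal rows at $w=u_i$.

For (P5), replace each row and column $(s_i,h)$ by the divided difference of those labelled $(s_1,h),\ldots,(s_i,h)$. This triangular operation divides the Pfaffian by the stated denominator, and the new entries tend to Taylor coefficients.

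\subsection{Local relations}
On pairs of states, ordered as $00,01,10,11$, define
\[X(z)=\frac1{\sigma(\tau^2z)}\begin{pmatrix}\sigma(\tau^2z)&0&0&0\\0&c&\sigma(\bar z)&0\\0&\sigma(\bar z)&c&0\\0&0&0&\sigma(\tau^2z)\end{pmatrix}.\]
This matrix is symmetric, is invariant under complementation of all states, and satisfies $X(z)X(\bar z)=I$. Write $X_i(z)$ for its action on positions $i$ and $i+1$ of a sequence of states.

Let $W(u,v)$ be the $4\times4$ matrix of total weights of any one of the following pieces of a grid. In each case, $u$ is the parameter of the first row or column, and $v$ is that of the second.
\begin{itemize}
\item Two adjacent rows crossing a column whose two outer states are fixed. The matrix maps left states to right states.
\item Two adjacent columns crossing a row whose two outer states are fixed. The matrix maps upper states to lower states.
\item The three vertices $(i,i)$, $(i,i+1)$ and $(i+1,i+1)$. The matrix maps the two upper states to the two right states.
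\end{itemize}
Then
\begin{equation}\label{YBE}X(u\vb)\,W(u,v)=W(v,u)\,X(u\vb).\end{equation}
In the first two cases, this is the Yang--Baxter equation~\cite[Sec.~3.2]{BFK17}. In the third case, it is the reflection equation, of which~\eqref{L} is the general solution found in~\cite{dVG,GZ}. See also~\cite[Sec.~3]{ABF} and~\cite[Sec.~5]{BFK23}.

The U-turn weights satisfy
\begin{align}\label{fish}\omega(\ub)\,X(u^2)&=\frac{\sigma(\tau^2\ub^2)}{\sigma(\tau^2u^2)}\,\omega(u),\\
\label{URE}\bigl(\omega(u)\otimes\omega(v)\bigr)X_2(uv)X_1(v\ub)&=\bigl(\omega(v)\otimes\omega(u)\bigr)X_2(uv)X_3(v\ub).\end{align}
Equation~\eqref{fish} consists of the identity $c\,\sigma(\zeta\tau\ub)-\sigma(u^2)\sigma(\zeta\tb u)=\sigma(\tau^2\ub^2)\sigma(\zeta\tau u)$ and its image under $\zeta\to\bar\zeta$. In~\eqref{URE}, all components except $1001$ and $0110$ agree term by term. These two follow from
\begin{align*}\omega_{10}(u)\omega_{10}(v)-\omega_{01}(u)\omega_{01}(v)&=\sigma(\zeta^2)\,\sigma(\tau^2uv),\\
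\omega_{10}(u)\omega_{01}(v)-\omega_{01}(u)\omega_{10}(v)&=\sigma(\zeta^2)\,\sigma(u\vb).\end{align*}

Finally, if $uv=\tb$, then for any $x$,
\begin{equation}\label{curve}a(ux)=\sigma(x\vb),\qquad a(uv)=0,\qquad b(uv)=c,\qquad L_{10}(v)=L_{01}(u).\end{equation}
In particular, $a(u^2)=-a(v^2)=\sigma(u\vb)$ in this case.

\subsection{Properties of the partition functions}\label{Prop}
Let
\[\Lambda(u,v)=L_{01}(u)L_{01}(v)-\gamma\delta\,\sigma(u\vb)^2.\]

\begin{proposition}\label{PsiProp}
The vector $\Psi=\Psi(u_1,\ldots,u_n)$ has the following properties, in which $\mathbf k$ denotes the remaining exit states.
\begin{enumerate}
\item[(i)] $\Psi(\ldots,u_{i+1},u_i,\ldots)=X_i(u_i\ub_{i+1})\,\Psi(\ldots,u_i,u_{i+1},\ldots)$.
\item[(ii)] $\Psi_{0\mathbf k}=\gamma\,a(u_1^2)\prod_{j\ge2}a(u_1u_j)\,\Psi_{\mathbf k}(u_2,\ldots,u_n)$.
\item[(iii)] If $u_1^2=\pm\tb$, then $\Psi_{h\mathbf k}=\one_{h=1}\,L_{01}(u_1)\prod_{j\ge2}b(u_1u_j)\,\Psi_{\mathbf k}(u_2,\ldots,u_n)$.
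\item[(iv)] If $u_1u_2=\tb$, then
\[\Psi_{hh'\mathbf k}=\one_{h=h'=1}\,c\,\Lambda(u_1,u_2)\prod_{j\ge3}b(u_1u_j)b(u_2u_j)\,\Psi_{\mathbf k}(u_3,\ldots,u_n).\]
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), use~\eqref{YBE} to move $X$ leftward along rows $i$ and $i+1$, through the boundary, and up columns $i$ and $i+1$. It then acts on the top states $00$, which it fixes.

In a row whose upper states are all $0$, the horizontal states weakly increase from left to right. So the first row has only zero entries if its exit state is $0$, which gives (ii). Similarly, once a horizontal state in such a row is $1$, all later vertices have entry $0$ and a weight $b$. This gives (iii), since $L_{00}(u_1)=0$ there.

In (iv), by~\eqref{curve}, the vertex $(1,2)$ contributes only if its right state is $1$. Its weight is then $c$, and its left and lower states are complementary. The rest of the first row is forced. If $k$ is the right state of $(2,2)$, then the first two boundary vertices contribute
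\[L_{00}(u_1)L_{1k}(u_2)+L_{01}(u_1)L_{0k}(u_2)=\one_{k=1}\,\Lambda(u_1,u_2),\]
again by~\eqref{curve}. Hence the rest of the second row is also forced.
\end{proof}

Reflecting a configuration in the vertical axis and complementing its horizontal states preserves entries and boundary types, and interchanges the weights $a$ and $b$. Therefore, $Z$ and $Z^\ep$ are invariant under the \emph{mirror substitution}, which inverts $u_1,\ldots,u_n,w$ and interchanges primed and unprimed parameters. For the same reason,
\begin{equation}\label{pair}Z(u_1,\ldots,u_n)=\sum_{k_1,\ldots,k_n}\Psi_{k_1\ldots k_n}(u_1,\ldots,u_n)\,\Psi'_{1-k_1,\ldots,1-k_n}(\ub_1,\ldots,\ub_n),\end{equation}
where $\Psi'$ is $\Psi$ with primed parameters. The same formula gives $Z^\ep$ if the central column is included in the first factor.

\begin{proposition}\label{ZProp}
The functions $Z$, $Z^\ep$ and $Y$ are symmetric in $u_1,\ldots,u_n$. Furthermore, the following hold for $n\ge1$.
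\begin{enumerate}
\item[(i)] $Z$ is an odd Laurent polynomial in $u_1$ of degree at most $2n+1$.
\item[(ii)] $Z^\ep$ is a Laurent polynomial in $w$ of degree at most $n$, with the parity of $n+\ep$.
\item[(iii)] $Y$ is a polynomial in $s_1=\sigma(u_1)^2/\rho^2$ of degree at most $2n-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Interchanging $u_i$ and $u_{i+1}$ in~\eqref{pair} applies $X_i(u_i\ub_{i+1})$ to one factor and $X_i(\ub_iu_{i+1})$ to the other. These cancel, by the stated properties of $X$. The same argument applies to $Z^\ep$, since $X$ passes through the central column by~\eqref{YBE}. The symmetry of $Y$ follows from~\eqref{URE}, because on any two adjacent pairs of arguments,
\begin{align*}\Psi(u,\ub,v,\vb)&=X_2(uv)X_1(v\ub)\,\Psi(v,u,\ub,\vb),\\
\Psi(v,\vb,u,\ub)&=X_2(uv)X_3(v\ub)\,\Psi(v,u,\ub,\vb).\end{align*}

As a function of its parameter, the weight of a zero entry is odd of degree $1$ in the bulk, and even of degree at most $2$ on the boundary. A nonzero entry lowers the degree bound by $1$ and changes the parity. In $Z$, only the first row involves $u_1$. It has $2n-2$ bulk vertices, two boundary vertices and exactly one nonzero entry, which gives (i). In $Z^\ep$, only the $n$ vertices of the central column involve $w$. Their entries sum to $\ep$, which gives (ii).

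In the numerator of~\eqref{Y}, $u_1$ occurs in $\omega(u_1)$ and at the vertices of the first two rows other than $(1,2)$. These are two boundary vertices and $4n-4$ bulk vertices. If $x$ is the entry at $(1,2)$, then their entries sum to $k_1+k_2-2x=1-2x$, so an odd number of them are nonzero. Hence the numerator is even in $u_1$, of degree at most $4n$.

By Proposition~\ref{PsiProp}(i) and~\eqref{fish}, $Y$ is invariant under $u_1\to\ub_1$. Since $\sigma(\tau^2u_1^2)$ and $\sigma(\tau^2\ub_1^2)$ have no common zero, $Y$ is a Laurent polynomial in $u_1$. It is even, of degree at most $4n-2$, and invariant under inversion, which gives (iii).
\end{proof}

\subsection{Specializations of the partition functions}\label{Spec}
In this subsection, a partition function written without arguments has the full set of arguments.

\begin{proposition}\label{EvenSpec}
If $u_1^2=\pm\tb$, then
\begin{equation}\label{E1}Z=\gamma'\,b(u_1^2)\,L_{01}(u_1)\prod_{j\ge2}b(u_1u_j)^2\;Z(u_2,\ldots,u_n).\end{equation}
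If $u_1u_2=\tb$, then
\begin{equation}\label{E2}Z=(c\gamma')^2\,b(u_1^2)\,b(u_2^2)\,\Lambda(u_1,u_2)\prod_{j\ge3}b(u_1u_j)^2\,b(u_2u_j)^2\;Z(u_3,\ldots,u_n).\end{equation}
\end{proposition}
\begin{proof}
Apply part (iii) or (iv) of Proposition~\ref{PsiProp} to $\Psi$ in~\eqref{pair}. The first one or two exit states of $\Psi'$ are then $0$. Apply part (ii) to $\Psi'$ once or twice, using $a(\bar x)=b(x)$.
\end{proof}

\begin{proposition}\label{OddSpec}
If $u_1w=\tb$, then
\begin{equation}\label{O1}Z^\ep=c\gamma'\,b(u_1^2)\prod_{j\ge2}b(u_1u_j)\,b(u_jw)\,\sum_{h=0}^1L_{h,1-\ep}(u_1)\,Z^h(u_2,\ldots,u_n;u_1).\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{curve}, in each contributing configuration the vertex $(1,n+1)$ has weight $c$, right state $1$, and complementary left and lower states. By Proposition~\ref{PsiProp}(ii) for $\Psi'$, the right half of the first row can be removed, with a factor $\gamma'b(u_1^2)\prod_{j\ge2}b(u_1u_j)$.

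Now complement the states of the vertical edges of the central column. The edge below $(1,n+1)$ then carries the first exit state of $\Psi$. For $j\ge2$, regard the vertex $(j,n+1)$ as a matrix from its (upper, left) states to its (right, lower) states. Since $a(u_jw)=\sigma(u_j\ub_1)$ and $b(u_jw)=\sigma(\tau^2u_1\ub_j)$, this matrix is $b(u_jw)X(u_1\ub_j)$. By Proposition~\ref{PsiProp}(i),
\[X_{n-1}(u_1\ub_n)\cdots X_1(u_1\ub_2)\,\Psi(u_1,\ldots,u_n)=\Psi(u_2,\ldots,u_n,u_1),\]
and the last exit state here must be $1-\ep$.

The last column of this new copy of $\mathcal H_n$ has $n-1$ bulk vertices, followed by a boundary vertex of weight $L_{h,1-\ep}(u_1)$ for some $h$. The bulk vertices form the central column of $\mathcal T_{2n-1}$, with parameter $u_1$ and bottom state $h$. Summing over $h$ gives~\eqref{O1}.
\end{proof}

\begin{proposition}\label{YSpec}
Let $b_{ij}=b(u_iu_j)\,b(u_i\ub_j)$. If $u_1^2=\pm\tb$, then
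\begin{equation}\label{Y1}Y=c\gamma\,\omega_{10}(u_1)L_{01}(u_1)\prod_{j\ge2}b_{1j}^2\;Y(u_2,\ldots,u_n).\end{equation}
If $u_1u_2=\tb$, then
\begin{equation}\label{Y2}Y=(c\rho\gamma)^2\,b(u_1^2)\,b(u_2^2)\,\omega_{10}(u_1)\,\omega_{10}(u_2)\,\Lambda(u_1,u_2)\prod_{j\ge3}b_{1j}^2b_{2j}^2\;Y(u_3,\ldots,u_n).\end{equation}
\end{proposition}
\begin{proof}
In the first case, Proposition~\ref{PsiProp}(iii) forces $k_1=1$, and $\omega(u_1)$ then forces $k_2=0$. Remove the first two rows by parts (iii) and (ii). The result follows since $b(1)\,a(\ub_1^2)/\sigma(\tau^2u_1^2)=c$.

In the second case, part (i) gives
\[\Psi(u_1,\ub_1,u_2,\ub_2,\ldots)=X_2(\tb)\,\Psi(u_1,u_2,\ub_1,\ub_2,\ldots).\]
By part (iv), the nonzero components of the last vector begin with $11$. The matrix $X_2$ preserves the sum of the first four states, and $\omega(u_1)\otimes\omega(u_2)$ requires this sum to be $2$. So only the components beginning with $1100$ contribute. They do so through $1010$, and the corresponding entry of $X_2(\tb)$ is $1$.

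Remove the first four rows by applying part (iv) once and part (ii) twice. This gives the factor
\[c\,\Lambda(u_1,u_2)\,b(1)^2\,b(u_1\ub_2)\,b(u_2\ub_1)\cdot\gamma^2\,b(u_1^2)\,b(u_2^2)\,c\,\prod_{j\ge3}b_{1j}^2b_{2j}^2.\]
Since $b(1)=\rho$ and $b(u_1\ub_2)b(u_2\ub_1)=\sigma(\tau^2u_1^2)\sigma(\tau^2u_2^2)$, equation~\eqref{Y2} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{ZTh}}\label{ZPr}
Both formulae hold for $n=0$, and they will be proved by induction on $n$. All parameters other than the interpolation variable are taken to be generic.

The right sides are symmetric in $u_1,\ldots,u_n$ by (P1). They are also invariant under the mirror substitution. Indeed, for even order, this substitution negates $K_{00}$ and $K_{11}$ and fixes $K^\ev_{01}$ and $F$, so (P2) applies. For odd order, it negates the whole kernel, so the Pfaffian and the prefactor are each multiplied by $(-1)^n$.

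Note also that $K_{0k}(u,v)$ is even in $u$ and bounded as $u^{\pm1}\to\infty$, while $K_{1k}(u,v)$ and $K_{01}(u,u)$ are odd in $u$ and $O(u^{\mp1})$.

\smallskip\noindent\emph{Even order.}
Let $K=K^\ev$, and regard $FP_K$ as a function of $u_1$. It is odd. The poles of $P_K$ are cancelled by the numerator of $F$, by (P3). The double poles of $F$ at $u_1=\pm u_j$ are cancelled by $P_K$, by (P4) and parity. As $u_1^{\pm1}\to\infty$, we have $F=O(u_1^{\pm(2n+2)})$ and $P_K=O(u_1^{\mp1})$. Hence $FP_K$ has the property in Proposition~\ref{ZProp}(i).

Let $u_1^2=\pm\tb$. Then $d(u_1^2)=0$, so only the terms containing $K_{01}(u_1,u_1)$ survive. At this point,
\[d(u_1^2)K_{01}(u_1,u_1)=\gamma'b(u_1^2)L_{01}(u_1),\qquad a(u_1u_j)^2=\sigma(u_1\ub_j)^2.\]
By (P3), $FP_K$ satisfies~\eqref{E1}.

Let $u_1u_2=\tb$. Then $d(u_1u_2)=0$, so only the terms with two factors $K_{hk}(u_1,u_2)$ survive. By (P3) and~\eqref{curve},
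\begin{gather*}d(u_1u_2)^2\,P_K(u_1,\ldots,u_n)=-(c\gamma')^2\Lambda(u_1,u_2)\,P_K(u_3,\ldots,u_n),\\
\frac{d(u_1^2)\,d(u_2^2)}{\sigma(u_1\ub_2)^2}=-b(u_1^2)\,b(u_2^2),\qquad a(u_1u_j)\,a(u_2u_j)=\sigma(u_1\ub_j)\,\sigma(u_2\ub_j).\end{gather*}
So $FP_K$ satisfies~\eqref{E2}.

By induction, symmetry and the mirror substitution, the two sides of~\eqref{Zeven} agree at $u_1^2=\pm\tau$, at $u_1^2=\pm\tb$, and at $u_1=\tau^{\pm1}\ub_j$ for $j=2,\ldots,n$. These give $2n+2$ distinct values of $u_1^2$, which proves~\eqref{Zeven}.

\smallskip\noindent\emph{Odd order.}
Let $K=K^\od$, and regard $P^\ep_K$ as a function of $w$. It has the parity of $\ep$ and is bounded as $w^{\pm1}\to\infty$. Its poles are simple and lie at zeros of the $d(u_iw)$, and it vanishes at $w=\pm u_i$. Hence the right side of~\eqref{Zodd} has the property in Proposition~\ref{ZProp}(ii).

As $w\to\tb\ub_1$, it follows from~\eqref{curve} that
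\[a(u_1w)\,K_{1\ep}(u_1,w)\to\gamma'L_{0,1-\ep}(u_1),\qquad a(u_1w)\,K_{0\ep}(u_1,w)\to-\gamma'L_{1,1-\ep}(u_1).\]
Therefore, by (P3),
\[a(u_1w)\,P^\ep_K(u_1,\ldots,u_n;w)\to\gamma'\sum_{h=0}^1L_{h,1-\ep}(u_1)\,P^h_K(u_2,\ldots,u_n;u_1).\]
In the same limit, $\sigma(u_j\bar w)\to a(u_1u_j)$ and $a(u_jw)\to\sigma(u_j\ub_1)$, so
\begin{align*}\frac{F(u_1,\ldots,u_n;w)}{a(u_1w)\,F(u_2,\ldots,u_n;u_1)}
&=\frac{d(u_1^2)\,b(u_1w)}{\sigma(u_1\bar w)}\prod_{j\ge2}\frac{d(u_1u_j)\,d(u_jw)}{\sigma(u_j\ub_1)\,\sigma(u_j\bar w)}\\
&\to c\,b(u_1^2)\prod_{j\ge2}b(u_1u_j)\,b(u_jw).\end{align*}
Thus the right side of~\eqref{Zodd} satisfies~\eqref{O1}.

By induction, symmetry and the mirror substitution, the two sides agree at the $2n$ points $w=\tau^{\pm1}\ub_i$. These have distinct squares and $2n\ge n+1$, which proves~\eqref{Zodd}.\qed

\subsection{Proof of Theorem~\ref{YTh}}
For $s=\sigma(u)^2/\rho^2$ and $t=\sigma(v)^2/\rho^2$, direct expansion gives
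\begin{equation}\label{st}\rho^4E(s,t)=d(uv)\,d(u\vb),\qquad\rho^2E(s,s)=d(u^2),\qquad\rho^2(s-t)=\sigma(uv)\,\sigma(u\vb).\end{equation}
If $uv=\tb$, then $\mu(s,t)=\tau u^2$ and $\mu(t,s)=\tb\ub^2$. In this case it follows that
\begin{equation}\label{MQ}M(s,t)=\omega_{10}(u)L_{01}(u),\qquad Q(s,t)=\omega_{10}(u)\,\omega_{10}(v),\qquad\rho^2(s-t)^2=\sigma(u\vb)^2,\end{equation}
and~\eqref{curve} gives
\begin{equation}\label{aa}a(ux)\,a(u\bar x)=\sigma(vx)\,\sigma(v\bar x).\end{equation}

By (P1), (P3) and (P4), the right side of~\eqref{YPf} is symmetric and is a polynomial in $s_1$. Since $M$ and $Q$ have total degree at most $1$, $P_J=O(s_1^{-1})$ as $s_1\to\infty$. The prefactor is $O(s_1^{2n})$, so the polynomial has degree at most $2n-1$.

Let $u_1^2=\pm\tb$. Then $E(s_1,s_1)=0$, and~\eqref{MQ} and~\eqref{aa} apply with $u=u_1$, $v=\pm u_1$ and $s=t=s_1$. They give
\[E(s_1,s_1)J_{01}(s_1,s_1)=c\gamma\,\omega_{10}(u_1)L_{01}(u_1),\qquad\frac{\rho^2E(s_1,s_j)}{s_1-s_j}=b_{1j}.\]
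By (P3), the right side of~\eqref{YPf} satisfies~\eqref{Y1}.

Let $u_1u_2=\tb$. Then $E(s_1,s_2)=0$, and (P3) and~\eqref{st}--\eqref{aa} give
\begin{gather*}E(s_1,s_2)^2\,P_J(s_1,\ldots,s_n)=-(c\gamma)^2\,\omega_{10}(u_1)\,\omega_{10}(u_2)\,\Lambda(u_1,u_2)\,P_J(s_3,\ldots,s_n),\\
\frac{\rho^4E(s_1,s_1)E(s_2,s_2)}{(s_1-s_2)^2}=-\rho^2\,b(u_1^2)\,b(u_2^2),\qquad
\frac{\rho^4E(s_1,s_j)E(s_2,s_j)}{(s_1-s_j)(s_2-s_j)}=b_{1j}b_{2j}.\end{gather*}
So the right side also satisfies~\eqref{Y2}.

Both sides of~\eqref{YPf} equal $1$ for $n=0$, and both are symmetric and invariant under each inversion $u_j\to\ub_j$. By induction, they agree at $u_1^2=\pm\tb$ and at $u_1=\tb u_j^{\pm1}$ for $j=2,\ldots,n$. These give $2n$ distinct values of $s_1$, which suffices by Proposition~\ref{ZProp}(iii).\qed

\subsection{Proofs of Theorems~\ref{DTh} and~\ref{TTh}}\label{HomPr}
When all spectral parameters equal $z$, the functions $Z$ and $Z^\ep$ become $D_{2n}$ and $D^\ep_{2n+1}$, with
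\begin{equation}\label{hom}\sa=a(z^2),\qquad\sfb=b(z^2),\qquad\sfc=c,\qquad\ell_{hk}=L_{hk}(z),\qquad r_{hk}=R_{hk}(\bar z).\end{equation}
For generic $z$, parameterize a neighbourhood of $z$ by
\[u(s)=\frac{z-\sfb\tb\bar zs}{f(s)},\qquad f(s)=\sqrt{(z-\sfb\tb\bar zs)(\bar z-\sfb\tau zs)},\qquad f(0)=1,\]
so that $1/u(s)=(\bar z-\sfb\tau zs)/f(s)$. For $u=u(s)$ and $v=u(t)$, direct expansion gives
\begin{gather*}a(uv)=\frac{\sa\,G}{f(s)f(t)},\qquad b(uv)=\frac{\sfb\,H}{f(s)f(t)},\qquad\sigma(u\vb)=\frac{\sa\sfb\,(s-t)}{f(s)f(t)},\\
L_{01}(u)=\frac{\ell_{01}-\sfb\ell_{10}s}{f(s)},\qquad R_{01}(\ub)=\frac{r_{01}+(\sa r_{10}-\sfc r_{01})s}{f(s)}.\end{gather*}
The last two equations also hold with $01$ and $10$ interchanged. Since $(\gamma,\delta)=(\ell_{00},\ell_{11})/\sa$ and $(\gamma',\delta')=(r_{00},r_{11})/\sfb$, it follows for both parities that
\[K_{hk}(u,v)=\frac{f(s)^hf(t)^k}{\sa\sfb}\,\sK_{hk}(s,t),\qquad\frac{d(uv)}{\sigma(u\vb)}=\frac{GH}{f(s)f(t)\,(s-t)}.\]

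Put $u_i=u(s_i)$ and $w=u(s_{n+1})$ in Theorem~\ref{ZTh}, let all $s_i\to0$, and apply (P2) and (P5). The factor $\prod_id(u_i^2)$ tends to $(\sa\sfb)^n$ and cancels the factor $(\sa\sfb)^{-n}$ from the kernel. For odd order, the denominator $\prod_i(s_i-s_{n+1})$ produces the sign $(-1)^n$. This proves Theorem~\ref{DTh} for weights of the form~\eqref{hom}.

For generic $q$ and $z$, the eight boundary weights in~\eqref{hom} can be chosen freely. As $z$ varies, the point $(\sa:\sfb:\sfc)$ traces the conic $\sfc^2=\sa^2+\sfb^2+(\tau^2+\tb^2)\sa\sfb$. As $q$ also varies, these points are Zariski dense in the projective plane.

Both sides of each identity are polynomials in the weights. They are homogeneous in $\sa,\sfb,\sfc$, of degree $n(n-1)$ for even order and $n^2$ for odd order. On the left, this degree is the number of bulk vertices. On the right, it arises because $[s^it^j]\sK_{hk}$ has degree $i+j$. Theorem~\ref{DTh} therefore holds for all weights.

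For Theorem~\ref{TTh}, take $\zeta=\tb$ if $e=0$ and $\zeta=\tau$ if $e=1$, and let $\theta=2e-1$. The only nonzero component of $\omega(1)$ is $\omega_{01}(1)=-c$ or $\omega_{10}(1)=c$, respectively. The graph $\mathcal H_{2n}$ has $n(2n-1)$ bulk vertices, and $a(1)=b(1)=\rho$. Hence, with $\sfc=\kappa$ and $\ell_{hk}=L_{hk}(1)$,
\[Y(1,\ldots,1)=\theta^n\rho^{n(2n-1)}\,T_{4n+2e+1}.\]
By Theorem~\ref{YTh} and (P5), this also equals $\rho^{2n(n-1)}P_n[J]$. So $T_{4n+2e+1}=P_n[\theta J/\rho]$.

Substituting the two values of $\zeta$ into $M$ and $Q$ gives
\[M=\frac{\theta\rho}{\kappa}\,\mathsf M_e,\qquad Q=\frac{\rho^2}{\kappa}\,(1+e\kappa^2-s-t).\]
Since $\ell_{00}=\gamma\rho$ and $\ell_{11}=\delta\rho$, the kernel $\theta J/\rho$ becomes $\ell_{00}\mathsf J$ when its $11$ component is multiplied, and its $00$ component divided, by $\theta\rho\ell_{00}$. By (P2), this proves Theorem~\ref{TTh} for generic $\sfc$ and $\ell_{hk}$, and hence as a polynomial identity.\qed

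\section{Discussion}
\subsection{Cases in which the Pfaffians simplify}\label{Red}
If $\alpha=\beta=\alpha'=\beta'=0$, then $K_{01}=J_{01}=0$. Each block Pfaffian then either vanishes or splits into two Pfaffians, which is the form of the results of~\cite{Kup} for matrices with vanishing diagonals. If $\delta=\delta'=0$, then $K_{00}=0$, and the Pfaffian in~\eqref{Zeven} is the determinant of the $K^\ev_{01}(u_i,u_j)$.

The form of~\cite[Thm.~1]{BFK17} has a similar explanation. For any function $g$, adding $g(u)$ times row and column $(u,1)$ to row and column $(u,0)$ shows that $P^0_K+g(w)P^1_K=P^0_{\widetilde K}$, for a kernel $\widetilde K$ with
\[\widetilde K_{00}=K_{00}+g(v)K_{01}+g(u)K_{10}+g(u)g(v)K_{11}.\]
Take $K=K^\od$ and $g(u)=\lambda u$. Using $c\,uv=\tau a(uv)+\tb b(uv)$ gives
\[\widetilde K_{00}(u,v)=\sigma(u\vb)\biggl(\gamma'\,\frac{\gamma\tb\lambda^2+\alpha\qb\lambda-\delta}{a(uv)}+\gamma\,\frac{\gamma'\tau\lambda^2-\beta'q\lambda-\delta'}{b(uv)}\biggr).\]
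If the two quadratics have a common root $\lambda$, then $P^0_{\widetilde K}$ is, up to sign, a determinant of size $n+1$. In the case~\eqref{BFKpar}, $\lambda=1$ is such a root. So $Z^0+wZ^1$ is a single determinantal term, and by the mirror substitution so is $Z^0+\bar wZ^1$. Two determinants then arise from
\[Z^0+Z^1=\frac{Z^0+wZ^1}{1+w}+\frac{Z^0+\bar wZ^1}{1+\bar w}.\]

\subsection{A signed enumeration}
A product formula for one further specialization of $D^\ep_{2n+1}$ was conjectured in~\cite[Sec.~4.2]{BFK17}. It can be proved without the Pfaffians. Let $V_n$ be the number of vertically and horizontally symmetric ASMs of order $2n+1$. By~\cite[Thm.~1.5]{ABF}, $V_n$ is also the number of DASASMs of order $2n-1$ whose diagonal and antidiagonal vanish away from the centre.

\begin{proposition}
Let $n\ge1$, $\sa=\sfb=-1$ and $\sfc=\ell_{hk}=r_{hk}=1$. Then
\[D^\ep_{2n+1}=\tfrac12(-1)^{n(n-1)/2}\bigl((-1)^n-3(-1)^\ep\bigr)V_n.\]
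\end{proposition}
\begin{proof}
For $i<n$, fix the upper and right states $h$ and $k$ of $(i,i+1)$, and sum over its other two edges, which lead to boundary vertices. The result is $-1$ if $h=k$, and $-1+1=0$ otherwise. The same holds for the mirror image of this vertex. At $(n,n+1)$, with upper state $\eta$, the sum over the two horizontal edges is $-2$ if $\eta=\ep$, and $1$ otherwise.

What remains is a configuration on $\mathcal T_{2n-1}$ with bottom state $\eta$ and all boundary entries zero, and there are $V_n$ of these. If the bulk entries of such a configuration sum to $S$, then summing the whole matrix gives $2n-1=4S+1-2\eta$. Hence $\eta\equiv n-1\pmod 2$ and $S=\lfloor n/2\rfloor$. Its $(n-1)^2$ bulk vertices therefore contribute $(-1)^{n-1+S}=(-1)^{n-1+n(n-1)/2}$, and the result follows.
\end{proof}

Summing over $\ep$ gives $(-1)^{n(n+1)/2}V_n$. The sign $(-1)^{n(n-1)/2}$ printed for this total in the arXiv version of~\cite{BFK17} needs this correction, as the case $n=1$ shows.

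\subsection{Further questions}
The leading asymptotics of all symmetry classes are known~\cite{BFK23}. Corollaries~\ref{DCor} and~\ref{TCor} allow the numbers of even-order DASASMs and of TSASMs to be computed in time polynomial in the order, but finer asymptotics have not been derived from them here. It would also be interesting to interpret the two Pfaffians in terms of nonintersecting lattice paths or plane partitions.

\end{document}
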